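# Effective memory times and wave instabilities in reaction-diffusion systems with anomalous transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reaction-subdiffusion system has the same stationary states as a Markovian system with cross-diffusion, and it has been argued that the two also have the same unstable modes. We show that this can fail in either direction. For a class of kinetics which includes the Lengyel-Epstein model, we prove that the stationary Turing criterion is necessary and sufficient for instability, and we construct a modified Markovian system with exactly the right unstable modes. For first-order removal and arbitrary production, the criterion is exact if and only if an effective memory time of the inhibitor does not exceed an explicit threshold. Beyond this threshold two species suffice for a wave instability, which can precede the Turing instability. In the Brusselator, waves can occur for every anomalous exponent even though the cross-diffusive system is stable for all diffusion coefficients. We also give a condition under which patterns of any amplitude have the same stability in both descriptions.

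## I. Introduction

Diffusion can destabilise a uniform chemical state in two ways [1]. A real growth rate can pass through zero, which leads to stationary Turing patterns, or a complex pair can cross the imaginary axis, which leads to waves. With ordinary diffusion the second route requires at least three species [2]. For two species, the sign of one determinant therefore decides the stability of a Fourier mode.

In disordered media, particles can be trapped for long times and move subdiffusively [3]. The continuous-time random walk (CTRW) then leads to equations in which transport has memory and is coupled to the removal of particles [4,5]. Turing thresholds for these equations were studied in [5,6], and the dependence of stationary transport on degradation in [7]. Baron and Galla [8] corrected the thresholds and showed that they coincide with those of an effective system with cross-diffusion, which also has the same stationary states. They concluded that the same modes are unstable in both systems. Their derivation shows that a negative determinant implies instability; for the converse they refer to [5].

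Does the determinant still decide stability when transport has memory? There is reason for caution. Oscillatory instabilities occur in two-species models with fractional derivatives which are not coupled to removal [9–11], and in hyperbolic models [12]. Short-term memory modifies the Hopf instability of the Brusselator [13]. However, we know of no result which says when the Turing criterion is complete for the equations of [4,5,8].

We address this by studying the dispersion relation along the whole imaginary axis. We allow any waiting-time distribution which is a mixture of exponentials, and either or both species may be anomalous. We prove that the criterion is exact for several standard models. Even there the effective system of [8] can be ill-posed, and we show how one additional term repairs it. For systems with first-order removal we settle the question completely, in terms of a second effective coefficient, the memory time. We also treat the stability of patterns, which does not follow from the agreement of the stationary equations.

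Section II introduces the model. Section III contains the general results, and Section IV applies them to specific reaction schemes. Section V discusses their scope. The proofs are in the Appendices.

## II. Model definition and background

### A. Reaction-subdiffusion system

Species $i$ has concentration $\rho_i(x,t)>0$. It is produced at rate $R_i^+(\boldsymbol\rho)$ and removed at rate $R_i^-(\boldsymbol\rho)=p_i(\boldsymbol\rho)\rho_i$, with $p_i>0$. We write $f_i=R_i^+-R_i^-$. The CTRW equations of [4,5,8] can be put in the form

$$\partial_t\rho_i=\partial_x^2M_i+f_i(\boldsymbol\rho),\tag{1}$$

$$M_i=\kappa_i\rho_i(x,t)+\int_0^\infty\! ds\,L_i(s)\Big[\rho_i(x,t)-\rho_i(x,t-s)\,e^{-\int_{t-s}^tp_i\,dt'}\Big].\tag{2}$$

We take $\kappa_i\ge0$ and $L_i(s)=\int\mu_i(d\nu)\,\nu e^{-\nu s}$, where $\mu_i$ is a non-negative measure on $(0,\infty)$ with $\int\mu_i(d\nu)/(1+\nu)<\infty$. The Laplace transform of the memory kernel is

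$$K_i(u)=\kappa_i+\int_0^\infty\! ds\,L_i(s)(1-e^{-us})=\kappa_i+\int\mu_i(d\nu)\frac{u}{u+\nu},\tag{3}$$

and we assume $K_i\not\equiv0$. We call the overall prefactor of $K_i$ the mobility.

Normal diffusion corresponds to $\mu_i=0$. Mittag-Leffler waiting times with anomalous exponent $0<\alpha_i<1$ give $K_i\propto u^{1-\alpha_i}$ and $\mu_i(d\nu)\propto\nu^{-\alpha_i}d\nu$, which is the case treated in [8]. More generally, $K_i\propto1/\hat\Psi_i(u)-u$, where $\hat\Psi_i$ is the Laplace transform of the probability of not having hopped. This has the form (3) for every mixture of exponentials, because the reciprocal of a non-zero Stieltjes function is a complete Bernstein function [14, Theorem 7.3].

### B. Effective cross-diffusive system

For time-independent concentrations, Eq. (2) gives $M_i=K_i(p_i)\rho_i$. The stationary states are therefore those of the effective system of [8],

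$$\partial_t\rho_i=\partial_x^2\big[\hat D_i\rho_i\big]+f_i,\qquad\hat D_i=K_i[p_i(\boldsymbol\rho)].\tag{4}$$

We refer to Eqs. (1) and (2) as the original system.

### C. Linear stability

Except in Section III D we consider two species. Let $\boldsymbol\rho^0$ be a homogeneous fixed point, at which all coefficients are now evaluated. With $f_{ij}=\partial f_i/\partial\rho_j$, we assume stability against uniform perturbations,

$$f_{11}+f_{22}<0,\qquad J\equiv f_{11}f_{22}-f_{12}f_{21}>0.\tag{5}$$

We define

$$B_{ij}=\rho_i^0\frac{\partial p_i}{\partial\rho_j},\qquad S_{ij}=\frac{\partial R_i^-}{\partial\rho_j}=p_i\delta_{ij}+B_{ij}.\tag{6}$$

For a perturbation proportional to $e^{\lambda t+ikx}$, the exponent in Eq. (2) changes by $-\delta p_i(1-e^{-\lambda s})/\lambda$. Hence $\delta M_i=\sum_j\mathcal D_{ij}(\lambda)\delta\rho_j$, with

$$\mathcal D_{ij}(\lambda)=\hat D_i\delta_{ij}+G_i(\lambda)(\lambda\delta_{ij}+B_{ij}),\tag{7}$$

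$$G_i(\lambda)=\frac{K_i(p_i+\lambda)-K_i(p_i)}{\lambda}=\int\frac{n_i(d\sigma)}{\lambda+\sigma}.\tag{8}$$

Here $\sigma=p_i+\nu$ and $n_i(d\sigma)=(\nu/\sigma)\mu_i(d\nu)$. The growth rates are the zeros of

$$\Delta_k(\lambda)=\det\big[\lambda\delta_{ij}-f_{ij}+k^2\mathcal D_{ij}(\lambda)\big],\tag{9}$$

in agreement with Appendix A of [8]. In the effective system, $\mathcal D_{ij}(\lambda)$ is replaced by $D_{ij}\equiv\mathcal D_{ij}(0)$.

We call a mode *stable* if $\Delta_k$ has no zero with $\mathrm{Re}\,\lambda\ge0$. We write $N$ for the number of zeros with $\mathrm{Re}\,\lambda>0$, counted with multiplicity. By dominated convergence, $G_i\to0$ and $\Delta_k/\lambda^2\to1$ as $|\lambda|\to\infty$ in the closed right half-plane. Zeros there remain bounded when parameters vary over a compact set, so $N$ can change only when a zero lies on the imaginary axis.

The Turing criterion of [8] is

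$$\Delta_k(0)<0.\tag{10}$$

We say that it is *exact* if modes with $\Delta_k(0)>0$ are stable and modes with $\Delta_k(0)<0$ have $N=1$. In the latter case the unstable growth rate is necessarily real.

## III. Validity of the effective description

### A. Kinetics for which the Turing criterion is exact

Suppose $f_{12}f_{21}<0$, as in any activator-inhibitor system. One species can act on the other through production or through removal. The fractions due to removal are

$$\beta_1=-B_{12}/f_{12},\qquad\beta_2=-B_{21}/f_{21}.\tag{11}$$

They lie in $[0,1]$ when the two contributions do not oppose each other.

We also introduce the *viscous system*

$$\partial_t\rho_i=\partial_x^2\big[K_i(p_i)\rho_i+K_i'(p_i)\,\partial_t\rho_i\big]+f_i.\tag{12}$$

It is Markovian, has no additional fields, and has the same stationary states as the original system. Terms of this type are familiar from flow in fissured rock [15] and from the regularisation of backward diffusion [16]. The dispersion relation of Eq. (12) is obtained by replacing $G_i(\lambda)$ with $G_i(0)$ in Eq. (7).

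**Result 1.** *Let $f_{12}f_{21}<0$ and $0\le\beta_1,\beta_2\le1$. Suppose there is a number $m$ with*

$$\max(f_{11},-S_{11})\le m\le\min(-f_{22},S_{22}),\qquad|m|\le\min(p_1,p_2).\tag{13}$$

*Then the Turing criterion is exact for all wavenumbers and all kernels (3), in both the original and the viscous system. The two systems therefore have the same unstable modes.*

The proof is in Appendix A. If species 1 is an activator which does not repress its own production, one can take $m=f_{11}$. Condition (13) then reduces to $f_{11}\le\min(p_1,p_2,S_{22})$.

Result 1 does not hold for the effective system (4), as Section IV A shows.

### B. Critical memory time

We next consider systems in which each removal rate depends only on the species being removed:

$$B_{12}=B_{21}=0,\qquad|B_{ii}|\le p_i.\tag{14}$$

This includes removal of any order between zero and two, and in particular constant $p_i$. The production terms are arbitrary. One has $D_{ii}>0$, and we define the *effective memory time*

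$$\tau_i=\mathcal D_{ii}'(0)/\mathcal D_{ii}(0)\ge0.\tag{15}$$

It does not depend on the mobility. For constant removal rates $\tau_i=K_i'(p_i)/K_i(p_i)$, which equals $(1-\alpha_i)/p_i$ for Mittag-Leffler waiting times.

If neither $f_{11}$ nor $f_{22}$ is positive, all modes are stable (Appendix B). Otherwise we label the activator as species 1 and write

$$a=f_{11}>0,\qquad b=-f_{22}>a,\qquad c=-f_{12}f_{21}=J+ab.$$

We also set $q_i=k^2D_{ii}$, $z=b+q_2$ and $h=1+\tau_2q_2$.

**Result 2.** *Assume Eq. (14).*

*(a) For a given form of the inhibitor kernel, the Turing criterion is exact for all wavenumbers, mobilities and activator kernels if and only if $\tau_2\le\tau_*$, where*

$$\tau_*=\begin{cases}\dfrac1a+\dfrac{b-a}{J},&J\ge a(b-a),\\[3mm]\dfrac{2}{b-\sqrt{b^2-c}},&J<a(b-a).\end{cases}\tag{16}$$

*If $\tau_2>\tau_*$, there are modes which are stable in the effective system but have unstable complex growth rates in the original system. This happens already with a normally diffusing activator.*

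*(b) Let the activator diffuse normally, and write $i\omega+b+k^2\mathcal D_{22}(i\omega)=X+i\omega Y$ with $X,Y$ real. If $z^2\ge ch$, the mode is stable if and only if $q_1>q_T\equiv a-c/z$. If $z^2<ch$, the equation $X^2+\omega^2Y^2=cY$ has a unique solution $\omega_*>0$, and the mode is stable if and only if*

$$q_1>q_H\equiv a-(X/Y)_{\omega=\omega_*}.\tag{17}$$

*In this case $q_H>q_T$.*

*(c) Let both kernels be arbitrary, and suppose that*

$$\tau_2-\tau_1>\tau_W\equiv\frac1a+\frac1b+\sqrt{\frac cJ}\left(\frac1a-\frac1b\right).\tag{18}$$

*As the activator mobility is lowered, the fixed point then first loses stability at non-zero frequency and non-zero wavenumber. This happens while every mode of the effective system is still stable.*

*For constant removal rates, these statements also hold for the viscous system, with the same $\tau_*$ and $\tau_W$.*

We prove this in Appendix B. The proof also measures the error in the transient dynamics. If $\tau_2-\tau_1<\tau_W$, the growth rates of the critical mode satisfy

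$$\frac{\lambda_{\rm original}}{\lambda_{\rm effective}}\to\frac{\tau_W}{\tau_W+\tau_1-\tau_2}\tag{19}$$

as the Turing threshold is approached. For constant removal rates, the viscous system reproduces this factor.

### C. Opposing effects on production and removal

Result 2 shows that the condition $m\le p_2$ in Result 1 cannot be relaxed. Indeed, $\tau_*\to1/a$ for large $c$, while $\tau_2\to1/p_2$ for constant removal and $\alpha_2\to0$. The bound $\beta_2\le1$ is sharp as well.

**Result 3.** *Let species 2 have Mittag-Leffler waiting times with any $0<\alpha_2<1$. Fix $a>0$, $p_2$, $B_{22}$ and $\beta_2>1$. For each sufficiently large $c$, there are modes with $\Delta_k(0)>0$ and unstable complex growth rates, provided $b-a>0$ and the ratio of activator to inhibitor mobility are small enough.*

This is shown in Appendix C.

### D. Stability of patterns

Consider now any number of species with constant removal rates, on a bounded interval with no-flux boundaries. The eigenvalues of a stationary pattern are the values of $\lambda$ for which

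$$\lambda w_i-K_i(p_i+\lambda)w_i''-\sum_jf_{ij}(x)w_j=0\tag{20}$$

has a non-trivial solution. In the effective system, $K_i(p_i+\lambda)$ is replaced by $K_i(p_i)$.

We split the species into activators ($A$) and inhibitors ($H$) and assume skew-gradient kinetics [17]. That is, after a constant rescaling of the concentrations, the blocks $f_{AA}$ and $f_{HH}$ are symmetric and $f_{HA}=-f_{AH}^{\mathsf T}$.

**Result 4.** *Suppose there is a number $0\le m\le\min_{i\in H}p_i$ such that, at every point of the pattern, the eigenvalues of $f_{AA}$ are at most $m$ and those of $f_{HH}$ are less than $-m$. Then all eigenvalues of Eq. (20) with $\mathrm{Re}\,\lambda\ge0$ are real. If zero is not an eigenvalue, the pattern has the same number of unstable eigenvalues in the original and effective systems.*

No restriction is placed on the amplitude. An example is the FitzHugh-Nagumo scheme $f_1=F(\rho_1)-\rho_2$, $f_2=r\rho_1-p_2\rho_2$, with $r>0$ and $F'<p_2$. The proof in Appendix D adapts quadratic-form arguments used for Markovian skew-gradient systems [17,18].

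### E. Interpretation

A normally diffusing inhibitor relaxes at rate $b+q_2$, so making it more mobile also makes it respond faster. For constant removal rates, the corresponding rate in the viscous system is

$$\frac{b+q_2}{1+\tau_2q_2},$$

which tends to $1/\tau_2$ at large mobility. A subdiffusing inhibitor can therefore be long-ranged and yet slow. If it lags behind the activator, oscillations can grow. This accounts for the term $1/a$ in Eq. (16). A similar competition between memory and activation times appears in a model with delayed nonlocal competition [19].

The trapped particles act as additional, hidden species, which is why there is no conflict with the three-species requirement of [2]. For short-lived particles at fixed $f_{ij}$, the times $\tau_i$ are small and the ratio (19) approaches one. This agrees with the large-removal-rate limit of [8].

## IV. Application to specific models

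### A. Lengyel-Epstein and related models

In scaled form, the Lengyel-Epstein model [20] has

$$R_1^+=r_1,\quad R_1^-=\rho_1+\frac{4\rho_1\rho_2}{1+\rho_1^2},\quad R_2^+=r_2\rho_1,\quad R_2^-=\frac{r_2\rho_1\rho_2}{1+\rho_1^2}.$$

With $u=\rho_1^0=r_1/5$, one finds $p_1=5$, $p_2=r_2u/(1+u^2)$ and

$$(f_{ij})=\frac1{1+u^2}\begin{pmatrix}3u^2-5&-4u\\2r_2u^2&-r_2u\end{pmatrix},\qquad(B_{ij})=\frac1{1+u^2}\begin{pmatrix}-8u^2&4u\\r_2(1-u^2)&0\end{pmatrix}.$$

Whenever $f_{11}>0$, we have $\beta_1=1$ and $\beta_2=(u^2-1)/(2u^2)\in(0,1)$. Further, $-S_{11}=f_{11}<p_1$ and $S_{22}=p_2=-f_{22}>f_{11}$. Result 1 therefore applies. This proves that the Turing criterion is exact in the model used in [8].

The effective system can nevertheless fail. Take $r_1=50$ and $r_2=40$, the values used in Appendix A of [8], with $\alpha_1=\alpha_2=1/4$. Then

$$D_{11}=-\tfrac{19}{101}\hat D_1,\quad D_{12}=\tfrac6{101}\hat D_1,\quad D_{21}=-\tfrac{297}{40}\hat D_2,\quad D_{22}=\hat D_2,$$

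$$101\,\Delta_k(0)=2000+k^2(400\hat D_1+2\hat D_2)+\tfrac{511}{20}k^4\hat D_1\hat D_2>0.\tag{21}$$

By Result 1, every mode of the original and viscous systems is stable. The two growth rates of the effective system, however, sum to

$$-\tfrac{105}{101}+k^2\big(\tfrac{19}{101}\hat D_1-\hat D_2\big).$$

For $\hat D_1>101\hat D_2/19$ this grows without bound, so the linearised effective system is ill-posed.

Result 1 also covers the Schnakenberg and Gray-Scott models with their usual production and removal terms. In the activator-substrate regime they have $\beta_1=0$, $\beta_2=1$, $-S_{11}<0<f_{11}\le p_1$ and $S_{22}=p_2=-f_{22}$.

### B. Gierer-Meinhardt model with common sources

Consider the scheme [21]

$$R_1^+=\rho_1^2/\rho_2^4,\quad R_1^-=\rho_1,\quad R_2^+=\tfrac14\rho_1^2/\rho_2^4,\quad R_2^-=\tfrac14\rho_2.$$

At the fixed point $(1,1)$ we have $a=1$, $b=5/4$, $c=2$ and $J=3/4$. Hence

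$$\tau_2=4(1-\alpha_2),\qquad\tau_*=\tfrac43,\qquad\tau_W=\tfrac15\big(9+\sqrt{8/3}\big).$$

The Turing criterion is exact if and only if $\alpha_2\ge2/3$. With a normally diffusing activator, waves precede the Turing instability whenever $\alpha_2<1-\tau_W/4\approx0.468$.

### C. Brusselator

The Brusselator [22] has

$$R_1^+=r_1+\rho_1^2\rho_2,\quad R_1^-=(1+r_2)\rho_1,\quad R_2^+=r_2\rho_1,\quad R_2^-=\rho_1^2\rho_2.$$

We take $1<r_2<1+r_1^2$. Then $a=r_2-1$, $b=p_2=r_1^2$, $c=r_1^2r_2$, $B_{22}=0$ and $\beta_2=2$. One finds

$$\Delta_k(0)=r_1^2+k^2\big\{r_1^2\hat D_1+[2(1-\alpha_2)r_2-r_2+1]\hat D_2\big\}+k^4\hat D_1\hat D_2.\tag{22}$$

This is positive if $r_1^2\le2(1-\alpha_2)$. The trace of the effective linear system is negative, so that system is then stable for all wavenumbers and mobilities.

Now measure time in units of $1/p_2$. On the boundary $r_2=1+r_1^2$ we have $a=b=p_2=1$ and $c=1+r_1^{-2}$, so the argument for Result 3 applies for small $r_1$. For every $0<\alpha_2<1$, the original system thus has a wave instability at parameters for which the effective system has no instability at any mobilities. For $\alpha_2=1/2$ it suffices that

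$$r_1<(8+4\sqrt5)^{-1/2}\approx0.243,\tag{23}$$

with $r_2$ close enough to $1+r_1^2$ and a sufficiently slow activator (Appendix C).

## V. Summary and discussion

Effective diffusion coefficients determine the stationary states of a reaction-subdiffusion system and the points at which a growth rate vanishes. They do not determine its stability in general. The effective system can miss a wave instability, as in the Gierer-Meinhardt and Brusselator examples. It can also produce a spurious instability, as in the Lengyel-Epstein model.

Under the conditions of Result 1, the Turing criterion of [8] is necessary as well as sufficient, and the viscous system has exactly the correct unstable modes. For first-order removal, one further coefficient, the memory time, decides whether waves are possible. Result 4 gives a condition under which the agreement extends to the stability of patterns.

These results are analytical and concern linear stability. We have not determined the nonlinear states to which the wave instability leads. Nor have we classified all kinetics in which one species controls the removal of the other: Results 1 and 3 leave cases open, and we make no claim for the viscous system in the regime of Result 3.

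## Appendix A: Proof of Result 1

Let $g_i=k^2G_i(\lambda)$ and $c=-f_{12}f_{21}>0$. The off-diagonal entries in Eq. (9) are $-f_{12}(1+\beta_1g_1)$ and $-f_{21}(1+\beta_2g_2)$. Since $\mathrm{Re}\,g_i\ge0$ for $\mathrm{Re}\,\lambda\ge0$, we may divide by the factors $1+\beta_ig_i$. This leaves $W(\lambda)=Z_1Z_2+c$, where

$$Z_i=\frac{\lambda-f_{ii}+V_i+g_i(\lambda+S_{ii})}{1+\beta_ig_i},\qquad V_i=k^2(\hat D_i-p_iG_i).\tag{A1}$$

The function $W$ has the same zeros as $\Delta_k$ in the closed right half-plane, and the same sign at $\lambda=0$. We bound its phase and count zeros in the manner of Nyquist [23]. The case $k=0$ follows from Eq. (5), so we take $k\ne0$.

### 1. Phase bound for one species

We drop the species index and set $\lambda=i\omega$ with $\omega>0$. We claim that if $\max(f,-S)\le m$ and $|m|\le p$, then

$$\mathrm{Im}\frac{Z}{\lambda-m}\le0,\quad\text{with strict inequality if }m>f.\tag{A2}$$

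Let $\varphi=\arg(\lambda+p)\in(0,\pi/2)$. Since $|m|\le p$,

$$\varphi\le\arg(\lambda-m)\le\pi-\varphi.\tag{A3}$$

Write $\arg g=-\theta$ and $\arg(1+\beta g)=-\theta'$, with $\theta=0$ if $g=0$. As $\sigma>p$ in Eq. (8), we have $0\le\theta'\le\theta<\varphi$.

From Eqs. (3) and (8),

$$\frac V{k^2}=\kappa+(\lambda+p)\int\frac p\nu\,\frac{n(d\sigma)}{\lambda+\sigma}.\tag{A4}$$

We show that

$$0\le\arg V\le\varphi-\theta.\tag{A5}$$

This is immediate if $\mu=0$. Otherwise, the lower bound holds because each $(\lambda+p)/(\lambda+\sigma)$ lies in the first quadrant.

For the upper bound, let $\langle\cdot\rangle$ denote integration against $n(d\sigma)/(\omega^2+\sigma^2)$. Then $\omega\cot\theta=\langle\sigma\rangle/\langle1\rangle$. If $-\tilde\theta$ is the argument of the integral in Eq. (A4), the Cauchy-Schwarz inequality gives

$$\omega\cot\tilde\theta=\frac{\langle\sigma/\nu\rangle}{\langle1/\nu\rangle}=p+\frac{\langle1\rangle}{\langle1/\nu\rangle}\le p+\frac{\langle\nu\rangle}{\langle1\rangle}=\omega\cot\theta.$$

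Hence $\tilde\theta\ge\theta$. Both terms of Eq. (A4) then have arguments in $[0,\varphi-\theta]$, which proves Eq. (A5).

Rearranging Eq. (A1), we obtain

$$\frac Z{\lambda-m}=1+\frac{(m-f)+(m+S)g+V}{(1+\beta g)(\lambda-m)}+\frac{(1-\beta)g}{1+\beta g}.\tag{A6}$$

The coefficients $m-f$, $m+S$ and $1-\beta$ are non-negative. By Eqs. (A3) and (A5), the arguments of the four contributions are as follows.

- The term with $m-f$ has argument $\theta'-\arg(\lambda-m)\in(-\pi,0)$.
- The term with $m+S$ has argument $\theta'-\theta-\arg(\lambda-m)\in[-\pi,0]$.
- The term with $V$ has argument $\arg V+\theta'-\arg(\lambda-m)\in[-\pi,0]$.
- The last term has argument $\theta'-\theta\in[-\varphi,0]$.

This proves Eq. (A2). In the viscous system, $g\ge0$ and $V>0$ are real constants, by Eq. (A4) at $\lambda=0$. The same argument then applies with $\theta=\theta'=0$.

### 2. Counting the zeros

We apply Eq. (A2) with $m$ for species 1 and with $-m$ for species 2. The quantities $w_1=Z_1/(\lambda-m)$ and $w_2=Z_2/(\lambda+m)$ lie in the closed lower half-plane. Since $f_{11}+f_{22}<0$, at least one lies in the open half-plane. Their product is therefore not a positive real number, and

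$$W(i\omega)=c-(\omega^2+m^2)w_1w_2\notin(-\infty,0].$$

Thus $W$ has no zeros on the imaginary axis away from the origin, and its principal argument is continuous for $\omega>0$.

As $\omega\to\infty$, both $w_i$ tend to positive constants. Hence $\mathrm{Im}(w_1w_2)<0$ for large $\omega$, and $\arg W\to+\pi$.

In the right half-plane, $W/\lambda^2$ tends to a positive constant. If $W(0)\neq0$, the argument principle shows that the increment of $\arg W(i\omega)$ over $\omega>0$ is $\pi(1-N)$. For $W(0)>0$ the increment is $\pi$, so $N=0$. For $W(0)<0$ it is $0$ or $2\pi$. The second value would give $N=-1$, so $N=1$.

## Appendix B: Proof of Result 2

Under Eq. (14), Eq. (A4) gives $D_{ii}\ge\hat D_i-p_iG_i(0)>0$. We have $\Delta_k=Z_1Z_2-f_{12}f_{21}$, with

$$Z_i=\lambda-f_{ii}+q_i+q_i\int\tilde n_i(d\sigma)\frac\lambda{\lambda+\sigma}.\tag{B1}$$

Here $\tilde n_i=(1-B_{ii}/\sigma)\,n_i/D_{ii}$ is non-negative, and $\int\tilde n_i(d\sigma)/\sigma=\tau_i$. For $\mathrm{Re}\,\lambda\ge0$ it follows that $\mathrm{Re}\,Z_i\ge q_i-f_{ii}$.

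Suppose first that neither $f_{ii}$ is positive. If $f_{12}f_{21}\ge0$, then $|Z_1Z_2|\ge f_{11}f_{22}>f_{12}f_{21}$. If $f_{12}f_{21}<0$, both $Z_i$ have non-negative real part, one strictly, so their product is not negative. In either case all modes are stable.

From now on $a>0$. The last argument shows that modes with $q_1>a$ are stable. We will also use

$$\Delta_k(0)=(q_1-a)z+c,\qquad\Delta_k'(0)=(1+\tau_1q_1)z+(q_1-a)h.\tag{B2}$$

### 1. Necessary condition for a neutral oscillation

For $\omega>0$, write $Z_i(i\omega)=X_i+i\omega Y_i$, where

$$X_i=q_i-f_{ii}+q_i\!\int\!\frac{\omega^2\,\tilde n_i(d\sigma)}{\omega^2+\sigma^2},\qquad Y_i=1+q_i\!\int\!\frac{\sigma\,\tilde n_i(d\sigma)}{\omega^2+\sigma^2}.\tag{B3}$$

Thus $X_1\ge q_1-a$, $Y_1\ge1$, $X_2\ge z$ and $1\le Y_2\le h$. A zero at $i\omega$ is equivalent to

$$Y_1|Z_2|^2=cY_2,\qquad X_1=-Y_1X_2/Y_2.\tag{B4}$$

These equations imply

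$$z^2<ch,\qquad y\equiv z/h\le a-q_1.\tag{B5}$$

For $0<y\le a$, the definition of $y$ gives $q_2(\tau_2y-1)=b-y>0$. The inequality $z^2<ch$ reads $q_2<(c-by)/y$, and is therefore equivalent to

$$\tau_2>\tau(y)\equiv\frac1y+\frac{b-y}{c-by}=\frac{c-y^2}{y(c-by)}.\tag{B6}$$

The derivative of $1/\tau(y)$ is $c(c-2by+y^2)/(c-y^2)^2$. The quadratic $c-2by+y^2$ decreases on $[0,a]$, from $c$ to $J-a(b-a)$.

If $J\ge a(b-a)$, the minimum of $\tau(y)$ on $(0,a]$ is at $y=a$. Otherwise it is at $y_0=b-\sqrt{b^2-c}$, where $\tau(y_0)=2/y_0$. In both cases the minimum equals $\tau_*$.

### 2. Exactness below the threshold

Let $\tau_2\le\tau_*$. By Eq. (B6) there is no zero $i\omega\neq0$ for any $q_1,q_2\ge0$.

If $\Delta_k(0)>0$, we can increase $q_1$ beyond $a$ without meeting a zero on the imaginary axis. The mode is therefore stable.

The region $\Delta_k(0)<0$, that is $0\le q_1<a-c/z$, is connected, so $N$ is constant on it. At a point with $q_1=a-c/z$ and large $q_2$, Eq. (B2) gives $\Delta_k'(0)\ge z-ch/z>0$. The zero at the origin is then simple, and it moves to the right as $q_1$ decreases. Hence $N=1$ throughout the region.

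### 3. Normally diffusing activator

Now $Z_1=\lambda+q_1-a$, and we may let $q_1$ take any real value. Equation (B4) becomes

$$X_2^2/Y_2+\omega^2Y_2=c,\qquad q_1=a-X_2/Y_2.$$

By Eq. (B3), $X_2$ is non-decreasing in $\omega$, $Y_2$ is non-increasing, and $\omega^2Y_2$ is strictly increasing. The left-hand side of the first equation thus increases strictly from $z^2/h$ to infinity.

If $z^2\ge ch$, there is no solution $\omega>0$. The mode is then stable for $q_1>q_T$. For $q_1\le q_T$ it has a real zero $\lambda\ge0$, since $\Delta_k(0)\le0$.

If $z^2<ch$, there is exactly one solution $\omega_*$. At this frequency $X_2/Y_2=cX_2/|Z_2|^2<c/z$, so $q_H>q_T$. The mode is stable for $q_1>q_H$, and $N$ is constant on $(q_T,q_H)$.

At $q_1=q_T$ we have $\Delta_k(0)=0$ and $\Delta_k'(0)=z-ch/z<0$. Hence $\Delta_k$ is negative somewhere on the positive real axis, and this remains true for slightly larger $q_1$. It follows that $N>0$ on $(q_T,q_H)$, which proves part (b). Just below $q_H$, the unstable zeros lie near $\pm i\omega_*$ and are complex.

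Now suppose $\tau_2>\tau_*$. Choose $y\in(0,a)$ with $\tau_2>\tau(y)$, and set $q_2=(b-y)/(\tau_2y-1)$. Then $z/h=y$ and $z^2<ch$.

Increase $q_2$ until $z^2=ch$ for the first time. Since $\tau_2b>1$, the ratio $z/h$ decreases along the way. At the endpoint, $q_T=a-z/h>0$. For slightly smaller $q_2$ we therefore have $0<q_T<q_H$. Modes with $q_1$ just below $q_H$ have unstable complex zeros, while the effective linear system has negative trace and positive determinant. This completes part (a).

### 4. Waves as the first instability

At the Turing threshold of the effective system, $\Delta_k(0)=q_1q_2+bq_1-aq_2+J$ has a double root in $k^2$. For the critical mode this gives $q_1q_2=J$ and $aq_2-bq_1=2J$, so that

$$q_1=\frac{\sqrt{cJ}-J}b,\qquad q_2=\frac{\sqrt{cJ}+J}a.$$

These values satisfy $(a-q_1)/z=q_1/q_2$ and $1/q_1-1/q_2=\tau_W$. Equation (B2) then yields

$$\Delta_k'(0)=zq_1(\tau_W+\tau_1-\tau_2).\tag{B7}$$

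The effective system has the same $\Delta_k(0)$ and corresponds to $\tau_1=\tau_2=0$. This gives Eq. (19).

If Eq. (18) holds, then $\Delta_k'(0)<0$, and $\Delta_k$ is negative somewhere on the positive real axis. This persists for slightly larger $D_{11}$, where $\Delta_k(0)>0$ for all $k$. The original system is therefore unstable while the effective system is stable.

For any $D_{11}$ above the Turing threshold, continuity in $k$ from $k=0$ shows that an instability requires a zero $i\omega\ne0$ at some wavenumber. By Eqs. (B4) and (B5), such a zero requires

$$q_1<a,\qquad q_2\ge\frac{b-a}{\tau_2a-1}>0,\qquad z^2<ch,\qquad\omega^2\le c.$$

The first two conditions are incompatible for large $D_{11}/D_{22}$, so all modes are stable there. The last three confine $k$ and $\omega$ to a compact set which excludes $k=0$. There is thus a largest $D_{11}$ with a neutral mode, and its frequency is non-zero because $\Delta_k(0)>0$. This proves part (c).

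For constant removal rates, the viscous system has $Z_i=(1+\tau_iq_i)\lambda+q_i-f_{ii}$. Equation (B2) is unchanged, and $X_i,Y_i$ take their $\omega=0$ values. Every step above still applies.

## Appendix C: Proof of Result 3

We first set $b=a$ and take the activator mobility to be zero. Then

$$\Delta_k=(\lambda-a)\big[\lambda+a+k^2\mathcal D_{22}(\lambda)\big]+c\big[1+\beta_2k^2G_2(\lambda)\big].$$

For $k=0$ there are simple zeros at $\pm i\omega_0$, with $\omega_0^2=c-a^2$. Using $i\omega_0-a=-c/(i\omega_0+a)$, the implicit function theorem gives

$$\frac{d\,\mathrm{Re}\,\lambda}{d(k^2)}\bigg|_{k=0}=-\frac c{2\omega_0}\,\mathrm{Im}\left[\beta_2G_2(i\omega_0)-\frac{\mathcal D_{22}(i\omega_0)}{i\omega_0+a}\right].\tag{C1}$$

Let $K_2=Cu^{1-\alpha_2}$. As $c\to\infty$, the bracket equals $C(\beta_2-1)(i\omega_0)^{-\alpha_2}[1+o(1)]$. Its imaginary part is negative for $\beta_2>1$.

For large $c$, a small $k\neq0$ therefore gives an unstable complex pair with $\Delta_k(0)>0$. Both properties persist for slightly larger $b-a$ and for small positive activator mobility. This proves Result 3.

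For the Brusselator with $\alpha_2=1/2$, set $\zeta=\sqrt{1+i/r_1}$. The bracket in Eq. (C1) is a positive multiple of $2/(1+\zeta)-1/\zeta$. Its imaginary part is negative precisely when $|1+\zeta|^2<2|\zeta|^2$.

Since $2(\mathrm{Re}\,\zeta)^2=|\zeta|^2+1$, this condition is equivalent to $|\zeta|^2>2+\sqrt5$. Using $|\zeta|^4=1+r_1^{-2}$ gives Eq. (23).

## Appendix D: Proof of Result 4

Suppose Eq. (20) has a solution with $\lambda=\xi+i\omega$, $\xi\ge0$ and $\omega>0$. Let $u$ and $v$ be its activator and inhibitor parts, and abbreviate $K_i=K_i(p_i+\lambda)$. Define

$$P=\int dx\Big[\lambda|u|^2-\bar u\cdot f_{AA}u+\sum_{i\in A}K_i|u_i'|^2\Big],$$

and define $Q$ in the same way from $v$ and $f_{HH}$. Integration by parts gives $P=\int\bar u\cdot f_{AH}v$ and $Q=\int\bar v\cdot f_{HA}u=-\bar P$. Consequently,

$$\Big(\mathrm{Re}\,P+\frac m\omega\mathrm{Im}\,P\Big)+\Big(\mathrm{Re}\,Q-\frac m\omega\mathrm{Im}\,Q\Big)=0.\tag{D1}$$

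Equation (3) implies $0\le\arg K_i\le\arg(p_i+\lambda)$. Together with $f_{AA}\le m$, this makes the first bracket non-negative.

For inhibitors, $p_i\ge m$ gives $\mathrm{Re}\,K_i\ge(m/\omega)\,\mathrm{Im}\,K_i$. Since $f_{HH}<-m$, the second bracket is positive unless $v=0$. Hence $v=0$, and then $0=\mathrm{Im}\,P\ge\omega\int|u|^2$ gives $u=0$. There are thus no non-real eigenvalues in the closed right half-plane.

To compare the two systems, replace $K_i(\cdot)$ by $(1-\epsilon)K_i(\cdot)+\epsilon K_i(p_i)$, with $0\le\epsilon\le1$. These kernels are again of the form (3), and the operator at $\lambda=0$ does not depend on $\epsilon$. If zero is not an eigenvalue, there is therefore no eigenvalue on the imaginary axis for any $\epsilon$.

For $\mathrm{Re}\,\lambda\ge0$, the numbers $\lambda$ and $K_i$ lie in the same closed quadrant. Hence $|\lambda+K_iq|\ge|\lambda|$ for $q\ge0$, and the inverse of $\lambda-K_i\partial_x^2$ has $L^2$ norm at most $1/|\lambda|$. The operator in Eq. (20) is thus invertible when $|\lambda|$ exceeds the largest operator norm of the matrix $(f_{ij}(x))$.

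This operator is a holomorphic Fredholm family of index zero from $H^2$, with no-flux conditions, to $L^2$. We use the operator form of Rouché's theorem [24]: for such a family, the total multiplicity of eigenvalues inside a contour is constant under continuous deformations which preserve invertibility on the contour. Applied to a large right half-disc, it shows that the number of unstable eigenvalues is the same at $\epsilon=0$ and $\epsilon=1$.
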